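\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fN}{\mathfrak N}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
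\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}
\numberwithin{theorem}{subsection}
\numberwithin{equation}{theorem}

\begin{document}

\title[Lech--Hironaka inequality]{Lech--Hironaka inequality and flat extensions with small fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lech and Hironaka asked whether the Hilbert--Samuel function can decrease under a flat local homomorphism. We show that it cannot in three situations: the closed fiber has multiplicity at most nine; the fiber has embedding codimension three and an equation of order two; or the fiber is Cohen--Macaulay of dimension $d$ and its maximal ideal has reduction number at most one with respect to $d+1$ elements. The base ring, the characteristic, and the residue field extension are arbitrary. As an application, we obtain new cases of Bennett's inequality for rings that are not excellent. The problem for arbitrary fibers is not settled here.
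\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview}
For a Noetherian local ring $(R,\m)$, the Hilbert function and its sum transforms are
\[
H^{(0)}_R(k)\coloneqq \ell(\m^k/\m^{k+1}),\qquad H^{(i+1)}_R(k)\coloneqq\sum_{j=0}^kH^{(i)}_R(j).
\]
Thus $H^{(1)}_R(k)=\ell(R/\m^{k+1})$ is the Hilbert--Samuel function. Inequalities between these functions are understood to hold at every $k\geq0$.

Let $(R,\m)\to(S,\n)$ be a flat local homomorphism with closed fiber $F=S/\m S$. Lech conjectured in \cite{Lec60} that $\eh(R)\leq\eh(S)$. After partial results, including the three-dimensional equicharacteristic case \cite{Ma17}, a proof in full generality appeared in the recent preprint \cite{OAI26}. The multiplicity sees only the leading term of the Hilbert--Samuel function, and the following problem concerns all of its values.

\begin{problem*}[Lech \cite{Lec64}, Hironaka \cite{Hir70}]
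Let $R\to S$ be a flat local homomorphism whose closed fiber has dimension $d$. Is it true that
\begin{equation}\label{LH}
H_R^{(d+1)}\leq H_S^{(1)}\,?\tag{LH}
\end{equation}
\end{problem*}

This is Hironaka's formulation. Lech asked only for $H_R^{(d+i)}\leq H_S^{(i)}$ for some $i$. Larfeldt and Lech \cite{LL81} showed that the problem is equivalent to the corresponding problem on localization in arbitrary, possibly non-excellent, local rings.

Lech \cite{Lec64} proved the inequality in degree one, and in all degrees for complete intersection fibers. Herzog \cite{Her91,Her94} approached the problem through the deformation theory of $F$. His results apply to fibers whose deformations are all tangentially flat, meaning that $\gr_\n(S)$ is flat over $\gr_\m(R)$, and to fibers that define smooth points of the Hilbert scheme. Richter \cite{Ric02} proved the inequality for a higher sum transform when $F$ is Artinian, its tangent cone is defined by quadratic monomials, and the map is a residually rational map of algebras over a field.

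We fall short of a solution for arbitrary fibers. We do prove \eqref{LH} for several classes of fibers that are defined by elementary conditions. They include fibers that are singular points of the Hilbert scheme and also have deformations that are not tangentially flat, see Example~\ref{ex: axes}. The main tool is the following inequality, which holds for every Artinian fiber.

\begin{theoremx}[Theorem~\ref{thm: two elements}]\label{thm A}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism with Artinian closed fiber. Let $x_1,x_2\in\n$ and put $\q=\m S+(x_1,x_2)$. Then
\[
\ell(R/\m^k)\leq\ell(S/\n\q^{k-1})\quad\text{for all }k\geq1.
\]
\end{theoremx}

The factor $\n$ on the right is what makes this useful. It gives \eqref{LH} as soon as $\n^2=\q\n$, and that condition puts no bound on the embedding dimension of the fiber.

\subsection*{Detailed results}
Write $\n_F$ for the maximal ideal of $F$. Our first application allows fibers of arbitrary multiplicity and embedding codimension.

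\begin{theoremx}[Theorem~\ref{thm: CM fibers}]\label{thm B}
Let $R\to S$ be a flat local homomorphism whose closed fiber $F$ is Cohen--Macaulay of dimension $d$. Suppose that $\n_F^2=\fb\n_F$ for an ideal $\fb\subseteq\n_F$, and that one of the following holds:
\begin{enumerate}
\item $\fb$ is generated by $d+1$ elements;
\item $\fb$ is generated by $d+2$ elements and $\edim S=\edim R+\edim F$.
\end{enumerate}
Then \eqref{LH} holds.
\end{theoremx}

Part (1) covers all stretched and almost stretched Artinian fibers, all Artinian quotients of curve singularities of minimal multiplicity, and the apolar algebras of cubics with nonzero Hessian. Part (2) covers all Golod Artinian quotients of rational surface singularities. These cases are discussed in Section~\ref{sec: examples}.

For the next result the fiber need not be Cohen--Macaulay. We call a local ring $A$ \emph{small} if one of the following holds:
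\begin{itemize}
\item $\eh(A)\leq9$;
\item $\ecodim A\leq2$;
\item $\ecodim A=3$ and $\widehat A\cong Q/I$, where $Q$ is a regular local ring, $I\subseteq\n_Q^2$, and $I\not\subseteq\n_Q^3$.
\end{itemize}

\begin{theoremx}[Theorem~\ref{thm: small fibers}]\label{thm C}
The inequality \eqref{LH} holds for every flat local homomorphism with small closed fiber. In particular, it holds for every finite flat local extension of degree at most nine.
\end{theoremx}

Finally, we remove the excellence hypothesis from Bennett's inequality for primes with small quotient.

\begin{theoremx}[Theorem~\ref{thm: localization}]\label{thm D}
Let $A$ be any Noetherian local ring and let $\p$ be a prime ideal such that $A/\p$ is small. Then $H_{A_\p}^{(h+1)}\leq H_A^{(1)}$, where $h=\dim(A/\p)$.
\end{theoremx}

\subsection*{Notations and Conventions}
Rings are commutative and Noetherian. The length of a module over a local ring is computed over that ring, and $\mu$ denotes the minimal number of generators. For a local ring $A$ with maximal ideal $\n_A$, we put $\edim A=\mu(\n_A)$, $\ecodim A=\edim A-\dim A$, and $A(t)=A[t]_{\n_AA[t]}$.

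\section{Preliminaries}

\subsection{Flat local homomorphisms}
The following facts are standard, see \cite[Section 22]{Mat86}.

\begin{lemma}\label{lem: flat}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism with closed fiber $F$.
\begin{enumerate}
\item The $F$-module $\m^iS/\m^{i+1}S$ is free of rank $H_R^{(0)}(i)$. In particular, $R$ and $S$ have the same Hilbert function if $F$ is a field.
\item If $z_1,\dots,z_s\in\n$ is a regular sequence on $F$, then $S/(z_1,\dots,z_s)$ is flat over $R$. Moreover, the map $R[Z_1,\dots,Z_s]_{(\m,Z)}\to S$ sending $Z_i$ to $z_i$ is flat.
\end{enumerate}
\end{lemma}

By part (1), the validity of \eqref{LH} is unaffected by completing $R$ and $S$, or by replacing $S$ with $S(t)$. All our hypotheses on the fiber survive these operations. We may therefore assume that $S/\n$ is infinite whenever it is convenient.

We need two factorization theorems. The first is the Cohen factorization of Avramov--Foxby--Herzog \cite{AFH94}. The second is due to Ma \cite[Lemma 3.6 and Corollary 3.7]{Ma17}, and its last assertion goes back to Lech \cite{Lec64}.

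\begin{theorem}\label{thm: factorization}
Let $(R,\m)\to S$ be a flat local homomorphism of complete local rings with Artinian closed fiber $F$, and put $\delta=\edim S-\edim R$.
\begin{enumerate}
\item There is a factorization $R\to T\to S=T/J$ in which $R\to T$ is flat and local and $T/\m T$ is regular.
\item There is a factorization $R\to T\to S=T/J$ in which $R\to T$ is flat and local, $T/\m T$ is a complete intersection, and $J$ is a perfect ideal with $\pd_TS=\delta$. If $\delta\leq1$, then $F$ is a complete intersection.
\end{enumerate}
\end{theorem}

\subsection{Hilbert functions}
We will use Bennett's inequality only for complete rings.

\begin{theorem}[Bennett \cite{Ben70}, see also Singh \cite{Sin74}]\label{thm: Bennett}
Let $A$ be a complete local ring and let $P$ be a prime ideal with $\dim(A/P)=h$. Then $H^{(h+1)}_{A_P}\leq H^{(1)}_A$.
\end{theorem}

We also need the hyperplane restriction theorem in degree two.

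\begin{theorem}[Green \cite{Gre89}, see {\cite[Theorem 4.2.12]{BH98}}]\label{thm: Green}
Let $G$ be a standard graded algebra over an infinite field. Write $\dim G_2=\binom a2+b$ with $0\leq b<a$. Then a general linear form $x$ satisfies
\[
\dim(G/xG)_2\leq\binom{a-1}2+\max\{b-1,0\}.
\]
In particular, $(G/xG)_2=0$ if $\dim G_2\leq2$, and $\dim(G/xG)_2\leq2$ if $\dim G_2\leq5$.
\end{theorem}

The next lemma is a weak form of Macaulay's bound.

\begin{lemma}\label{lem: Macaulay}
If $B$ is a local ring with $H_B^{(0)}(2)\leq g$, then $H_B^{(0)}(3)\leq\binom{g+1}2$.
\end{lemma}
\begin{proof}
Present the associated graded ring of $B$ as a quotient of a polynomial ring, and consider the standard monomials for some monomial order. A standard monomial of degree three is either the cube of a variable whose square is standard, or the least common multiple of two distinct standard monomials of degree two. Hence there are at most $g+\binom g2$ of them.
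\end{proof}

Finally, we record semicontinuity of length in a form that needs no coefficient field.

\begin{lemma}\label{lem: specialization}
Let $(T,\fN)$ be a local ring, let $\mathcal J\subseteq T[t]$ be an ideal, and let $J\subseteq T$ be its image under $t\mapsto0$. Then for all $k\geq1$,
\[
\ell\big(T(t)/(\mathcal J+\fN^k)T(t)\big)\leq\ell\big(T/(J+\fN^k)\big).
\]
\end{lemma}
\begin{proof}
Let $M$ be the localization of $T[t]/(\mathcal J+\fN^kT[t])$ at $(\fN,t)$. It has a finite filtration in which each factor is either $T/\fN$ or the discrete valuation ring $(T/\fN)[t]_{(t)}$. The left-hand side counts the factors of the second kind. So does $\ell(M/tM)-\ell(0:_Mt)$, because this difference is additive in short exact sequences. The right-hand side is $\ell(M/tM)$.
\end{proof}

\section{A length inequality for flat extensions}

\subsection{Adjoining one element}
The proof of the next lemma has two ingredients. The first is that an endomorphism of a module of finite length has kernel and cokernel of equal length. This is how Singh \cite{Sin74} and Watanabe \cite{Wat87} bound numbers of generators by lengths of hyperplane sections. The second is to adjoin a variable and then identify it with an element of the ring, as is also done in \cite[proof of Theorem 2.3.2]{MS25}.

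\begin{lemma}\label{lem: key}
Let $(S,\n)$ be a local ring and let $\fa\subseteq\fb\subseteq\n$ be ideals of finite colength. Then for all $x\in\fb$ and $k\geq1$,
\[
\sum_{i=0}^{k-1}\ell(\fa^i/\fb\fa^i)\leq\ell\big(S/\fb(\fa,x)^{k-1}\big).
\]
\end{lemma}
\begin{proof}
Let $v$ be a variable, and consider the $S[v]$-modules
\[
L\coloneqq\frac{(\fa,v)^{k-1}}{(\fb,v)(\fa,v)^{k-1}}\ \subseteq\ M\coloneqq\frac{S[v]}{(\fb,v)(\fa,v)^{k-1}}.
\]
Both are graded by the degree in $v$. For $0\leq j\leq k-1$, the coefficient ideal of $v^j$ in $(\fa,v)^{k-1}$ is $\fa^{k-1-j}$. Since $\fa\subseteq\fb$, the coefficient ideal of $v^j$ in $(\fb,v)(\fa,v)^{k-1}$ is $\fb\fa^{k-1-j}$. For $j\geq k$, both coefficient ideals equal $S$. Thus $M$ has finite length over $S$, and
\[
\ell(L)=\sum_{i=0}^{k-1}\ell(\fa^i/\fb\fa^i).
\]
The element $v-x$ belongs to $(\fb,v)$, so it annihilates $L$. Therefore
\[
\ell(L)\leq\ell\big(0:_M(v-x)\big)=\ell\big(M/(v-x)M\big)=\ell\big(S/\fb(\fa,x)^{k-1}\big).\qedhere
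\]
\end{proof}

\subsection{Adjoining two elements}
We apply Lemma~\ref{lem: key} twice, first with the smallest possible $\fb$ and then with the largest. Flatness gains a factor in the first step, and exactly that factor is lost in the second.

\begin{theorem}\label{thm: two elements}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism with Artinian closed fiber. Let $x_1,x_2\in\n$ and put $\q=\m S+(x_1,x_2)$. Then $\ell(R/\m^k)\leq\ell(S/\n\q^{k-1})$ for all $k\geq1$.
\end{theorem}
\begin{proof}
Put $\fa=\m S+(x_1)$ and $\nu=\ell(S/\fa)$. By Lemma~\ref{lem: flat}(1), the module $\m^iS/\fa\m^iS$ is free of rank $H_R^{(0)}(i)$ over $S/\fa$. Hence Lemma~\ref{lem: key}, applied to the ideals $\m S\subseteq\fa$ and the element $x_1$, gives
\begin{equation}\label{eqn: first step}
\nu\,\ell(R/\m^k)\leq\ell(S/\fa^k).
\end{equation}
Each $\fa^i/\fa^{i+1}$ is a quotient of a free $S/\fa$-module of rank $\ell(\fa^i/\n\fa^i)$. Using this, and then Lemma~\ref{lem: key} for the ideals $\fa\subseteq\n$ and the element $x_2$, we obtain
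\begin{equation}\label{eqn: second step}
\ell(S/\fa^k)=\sum_{i=0}^{k-1}\ell(\fa^i/\fa^{i+1})\leq\nu\sum_{i=0}^{k-1}\ell(\fa^i/\n\fa^i)\leq\nu\,\ell(S/\n\q^{k-1}).
\end{equation}
Now combine \eqref{eqn: first step} with \eqref{eqn: second step} and divide by $\nu$.
\end{proof}

\begin{corollary}\label{cor: criterion}
In the situation of Theorem~\ref{thm: two elements}, suppose that $\n^2=\q\n+\n^3$. Then $H_R^{(1)}\leq H_S^{(1)}$.
\end{corollary}
\begin{proof}
Nakayama's lemma gives $\n^2=\q\n$. Hence $\n^k=\n\q^{k-1}$ for all $k\geq1$.
\end{proof}

\section{Artinian fibers}

The hypothesis of Corollary~\ref{cor: criterion} is a condition on $S$. We want to deduce it from conditions on the fiber. The difficulty is that minimal generators of $\m S$ may lie in $\n^2$, and such elements vanish in the fiber. We use the following notation to keep track of them.

\subsection{Generators of the base that become decomposable}

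\begin{setting}\label{setting}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism with Artinian closed fiber $F$, and assume that $S/\n$ is infinite. Put
\[
c\coloneqq\edim F,\qquad g\coloneqq\dim_{S/\n}\frac{\m S\cap\n^2}{\m\n},\qquad\delta\coloneqq\edim S-\edim R.
\]
By Lemma~\ref{lem: flat}(1), the space $\m S/\m\n$ has dimension $\edim R$. Its image in $\n/\n^2$ has dimension $\edim R-g$, so
\begin{equation}\label{eqn: delta}
\delta=c-g.
\end{equation}
Let $G$ be the quotient of $\gr_\n(S)$ by the ideal generated by this image. Then $G$ is a standard graded algebra with
\[
G_1=\n_F/\n_F^2,\qquad G_2=\n^2/(\m\n+\n^3).
\]
\end{setting}

\begin{lemma}\label{lem: G}
In Setting~\ref{setting} the following hold.
\begin{enumerate}
\item The kernel of the surjection $G_2\to\n_F^2/\n_F^3$ has dimension at most $g$.
\item If $G_2=x_1G_1+x_2G_1$ for some $x_1,x_2\in G_1$, then $H_R^{(1)}\leq H_S^{(1)}$.
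\end{enumerate}
\end{lemma}
\begin{proof}
Since $\n^2\cap(\m S+\n^3)=(\m S\cap\n^2)+\n^3$, the kernel in (1) is a quotient of $(\m S\cap\n^2)/\m\n$. Part (2) is Corollary~\ref{cor: criterion}, applied to lifts of $x_1$ and $x_2$.
\end{proof}

\begin{lemma}\label{lem: square zero}
In Setting~\ref{setting}, let $0\leq s\leq g$. Then $S$ has an Artinian quotient $S'$ such that $\fy\coloneqq\m S'$ satisfies
\[
S'/\fy=F,\qquad\fy^2=0,\qquad\fy\cong F^{\oplus s},\qquad\fy\subseteq\n^2S'.
\]
\end{lemma}
\begin{proof}
Choose minimal generators $y_1,\dots,y_e$ of $\m S$ with $y_1,\dots,y_s\in\n^2$. They form a basis of the free $F$-module $\m S/\m^2S$. Take $S'=S/(\m^2S+(y_{s+1},\dots,y_e))$.
\end{proof}

\begin{proposition}\label{prop: bound on g}
In Setting~\ref{setting}, suppose that $\n_F^2=x\n_F$ for some $x\in\n$ and that $\delta\geq3$. Then $g\leq2$.
\end{proposition}
\begin{proof}
We may assume that $g\geq1$. If the image of $x$ lies in $\n_F^2$, then $\n_F^2=0$ by Nakayama's lemma, and any element of $\n$ can serve as $x$. So we may assume that $x$ is a minimal generator of $\n_F$. Then
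\[
\ell(0:_Fx)=\ell(F/xF)=c.
\]
Take $S'$ and $\fy$ as in Lemma~\ref{lem: square zero} with $s=g$, and put $B=S'/xS'$. On the one hand,
\[
\ell(B)=\ell(0:_{S'}x)\geq\ell(0:_\fy x)=gc.
\]
On the other hand, the containments $\n^2\subseteq xS+\m S$ and $\fy\subseteq\n^2S'$ give $\n^2B=\fy B$. It follows that $B/\n^2B=F/xF$ has length $c$, that $H_B^{(0)}(2)\leq g$, and that $\n^4B=0$. By Lemma~\ref{lem: Macaulay},
\[
gc\leq\ell(B)\leq c+g+\binom{g+1}2.
\]
Since $c\geq g+3$ by \eqref{eqn: delta}, we obtain $(g-1)(g+3)\leq g+\binom{g+1}2$. This simplifies to $(g-2)(g+3)\leq0$.
\end{proof}

\subsection{Small difference of embedding dimensions}
When $\delta\leq2$, the equations of $S$ can be perturbed freely. The complete intersection case of the next proposition is Lech's theorem \cite{Lec64}, and the remaining case is close to Herzog's results on unobstructed fibers \cite{Her94}. We give a proof because we need the statement with no restriction on the residue fields or the characteristic.

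\begin{proposition}\label{prop: delta two}
Let $(R,\m)\to S$ be a flat local homomorphism with Artinian closed fiber $F$. If $F$ is a complete intersection, or if $\edim S-\edim R\leq2$, then $H_R^{(1)}\leq H_S^{(1)}$.
\end{proposition}
\begin{proof}
We may assume that $R$ and $S$ are complete.

Suppose first that $F$ is a complete intersection. Write $S=T/J$ as in Theorem~\ref{thm: factorization}(1), and put $Q=T/\m T$ and $b=\dim Q$. Flatness of $S$ gives $J/\m J\cong JQ$, and $JQ$ is generated by $b$ elements. Hence $J=(f_1,\dots,f_b)$ for some $f_i\in T$. Let $z_1,\dots,z_b\in T$ lift a regular system of parameters of $Q$, and set
\[
S^*\coloneqq T(t)/(f_1+tz_1,\dots,f_b+tz_b).
\]
In the basis $z_1,\dots,z_b$, the linear parts of the elements $f_i+tz_i$ in $Q(t)$ form a matrix whose determinant is a monic polynomial in $t$. These elements are therefore a regular system of parameters of $Q(t)$. By Lemma~\ref{lem: flat}, the ring $S^*$ is flat over $R$ and its closed fiber is a field. Together with Lemma~\ref{lem: specialization}, this gives $H_R^{(1)}=H_{S^*}^{(1)}\leq H_S^{(1)}$.

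By Theorem~\ref{thm: factorization}(2), it remains to treat the case $\edim S-\edim R=2$. Write $S=T/J$ as in that statement, and let $\fN$ be the maximal ideal of $T$. The ring $D=T/\m T$ is a complete intersection. Since $\depth S=\depth R$, the Auslander--Buchsbaum formula gives
\[
\dim D=\depth T-\depth R=\pd_TS=2.
\]
By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH98}, $J$ is the ideal of maximal minors of an $n\times(n+1)$ matrix $X$ with entries in $\fN$.

Add $t$ to the entries of $X$ in positions $(1,1),\dots,(n-1,n-1)$, and let $\mathcal J\subseteq T[t]$ be the ideal of maximal minors of the resulting matrix. Over $T(t)$, the upper left block of size $n-1$ is invertible, and the last row still has entries in $\fN$. Row and column operations show that $\mathcal JT(t)=(f_1,f_2)$ for some $f_1,f_2\in\fN T(t)$. Lemma~\ref{lem: specialization}, applied to $D$, gives
\[
\ell\big(D(t)/((f_1,f_2)+\fN^k)D(t)\big)\leq\ell(F)\quad\text{for all }k.
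\]
Hence $D(t)/(f_1,f_2)$ is Artinian, and $f_1,f_2$ is a regular sequence on $D(t)$. By Lemma~\ref{lem: flat}(2), the ring $S^*=T(t)/(f_1,f_2)$ is flat over $R$, and its closed fiber is an Artinian complete intersection. The first case and Lemma~\ref{lem: specialization} now give $H_R^{(1)}\leq H_{S^*}^{(1)}\leq H_S^{(1)}$.
\end{proof}

\subsection{The inequality for Artinian fibers}

\begin{theorem}\label{thm: Artinian}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism with Artinian closed fiber $F$. Then $H_R^{(1)}\leq H_S^{(1)}$ in each of the following cases:
\begin{enumerate}
\item $\n_F^2=x\n_F$ for some $x\in\n$;
\item $\n_F^2=(x_1,x_2)\n_F$ for some $x_1,x_2\in\n$, and $\edim S=\edim R+\edim F$;
\item $\ell(F/\n_F^3)\leq9$.
\end{enumerate}
\end{theorem}
\begin{proof}
After replacing $S$ with $S(t)$, we are in Setting~\ref{setting}. By Proposition~\ref{prop: delta two}, we may assume that $\delta\geq3$. By Lemma~\ref{lem: G}(2), it suffices to find two linear forms of $G$ whose multiples span $G_2$.

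In case (1), the subspace $xG_1$ maps onto $\n_F^2/\n_F^3$. Lemma~\ref{lem: G}(1) and Proposition~\ref{prop: bound on g} then give $\dim(G/xG)_2\leq g\leq2$. By Theorem~\ref{thm: Green}, a general linear form $x'$ satisfies $(G/(x,x'))_2=0$.

In case (2), we have $g=0$ by \eqref{eqn: delta}. Hence $G_2=\n_F^2/\n_F^3=x_1G_1+x_2G_1$.

In case (3), Lemma~\ref{lem: G}(1) and \eqref{eqn: delta} give
\[
\dim G_2\leq H_F^{(0)}(2)+c-\delta=\ell(F/\n_F^3)-1-\delta\leq5.
\]
Two applications of Theorem~\ref{thm: Green} produce the required linear forms.
\end{proof}

\section{Fibers of positive dimension and localization}

\subsection{Cohen--Macaulay fibers}

\begin{theorem}\label{thm: CM fibers}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism whose closed fiber $F$ is Cohen--Macaulay of dimension $d$. Suppose that $\n_F^2=\fb\n_F$ for an ideal $\fb\subseteq\n_F$. Assume either that $\mu(\fb)\leq d+1$, or that $\mu(\fb)\leq d+2$ and $\edim S=\edim R+\edim F$. Then $H_R^{(d+1)}\leq H_S^{(1)}$.
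\end{theorem}
\begin{proof}
We may assume that $S/\n$ is infinite. By Nakayama's lemma, the equality $\n_F^2=\fb\n_F$ depends only on the image of $\fb$ in $\n_F/\n_F^2$. After deleting some generators, we may therefore assume that $\fb$ is generated by part of a minimal generating set of $\n_F$.

The ideal $\fb$ contains $\n_F^2$, so it has finite colength. After a general linear change of its generators, the first $d$ of them form a system of parameters of $F$, and hence a regular sequence. Lift them to $z_1,\dots,z_d\in\n$. By Lemma~\ref{lem: flat}(2), the ring $S$ is flat over $R'=R[Z_1,\dots,Z_d]_{(\m,Z)}$, with Artinian closed fiber $F'=F/(z_1,\dots,z_d)$. We have
\[
\n_{F'}^2=\fb\n_{F'},\qquad\mu(\fb F')\leq\mu(\fb)-d,
\]
and $\edim R'+\edim F'=\edim R+\edim F$. Thus part (1) or part (2) of Theorem~\ref{thm: Artinian} applies to $R'\to S$. It gives $H_R^{(d+1)}=H_{R'}^{(1)}\leq H_S^{(1)}$.
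\end{proof}

\subsection{Small fibers and Bennett's inequality}
The reductions in this subsection are those of \cite{Lec64,LL81}. To use them, we need to know what smallness says at a generic point.

\begin{lemma}\label{lem: small}
Let $A$ be a small local ring, and let $P$ be a prime ideal of $\widehat A$ with $\dim(\widehat A/P)=\dim A$. Then $\ell(\widehat A_P/P^3\widehat A_P)\leq9$.
\end{lemma}
\begin{proof}
If $\eh(A)\leq9$, the associativity formula gives $\ell(\widehat A_P)\leq\eh(A)\leq9$.

In the other two cases, write $\widehat A=Q/I$ with $Q$ regular and $I\subseteq\n_Q^2$. Let $\mathfrak P\subseteq Q$ be the preimage of $P$. The regular local ring $Q_{\mathfrak P}$ has dimension $r=\ecodim A$, so
\[
\ell(Q_{\mathfrak P}/\mathfrak P^3Q_{\mathfrak P})=\binom{r+2}2.
\]
This number is at most $6$ if $r\leq2$, and it is $10$ if $r=3$. In the latter case we may choose the presentation with $I\not\subseteq\n_Q^3$. The Zariski--Nagata theorem \cite[(38.3)]{Nag62} states that $\mathfrak P^{(k)}\subseteq\n_Q^k$ for all $k$. Hence $I\not\subseteq\mathfrak P^{(3)}$, and passing to the quotient by $I$ lowers the length by at least one.
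\end{proof}

\begin{theorem}\label{thm: small fibers}
Let $(R,\m)\to S$ be a flat local homomorphism whose closed fiber is small of dimension $d$. Then $H_R^{(d+1)}\leq H_S^{(1)}$.
\end{theorem}
\begin{proof}
We may assume that $S$ is complete. Choose a prime $P\supseteq\m S$ with $\dim(S/P)=d$. The map $R\to S_P$ is flat and local, and its closed fiber is Artinian. By Lemma~\ref{lem: small} and Theorem~\ref{thm: Artinian}(3), we have $H_R^{(1)}\leq H_{S_P}^{(1)}$. Taking $d$ sum transforms and applying Theorem~\ref{thm: Bennett}, we obtain
\[
H_R^{(d+1)}\leq H_{S_P}^{(d+1)}\leq H_S^{(1)}.\qedhere
\]
\end{proof}

If $S$ is free of rank at most nine over $R$, then the closed fiber has length at most nine. This gives the last assertion of Theorem~\ref{thm C}.

\begin{theorem}\label{thm: localization}
Let $A$ be a local ring, and let $\p$ be a prime ideal such that $A/\p$ is small of dimension $h$. Then $H_{A_\p}^{(h+1)}\leq H_A^{(1)}$.
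\end{theorem}
\begin{proof}
Choose a prime $P\supseteq\p\widehat A$ with $\dim(\widehat A/P)=h$. It is minimal over $\p\widehat A$, so it contracts to $\p$ by going-down. The map $A_\p\to\widehat A_P$ is flat and local, with Artinian closed fiber $(\widehat A/\p\widehat A)_P$. By Lemma~\ref{lem: small}, this fiber satisfies condition (3) of Theorem~\ref{thm: Artinian}. That theorem and Theorem~\ref{thm: Bennett} give
\[
H_{A_\p}^{(h+1)}\leq H_{\widehat A_P}^{(h+1)}\leq H_{\widehat A}^{(1)}=H_A^{(1)}.\qedhere
\]
\end{proof}

\section{Examples: fibers of large embedding dimension}\label{sec: examples}

\subsection{One element}

\begin{example}
By Theorem~\ref{thm: Artinian}(1), the inequality \eqref{LH} holds for every flat local homomorphism whose closed fiber $F$ is one of the following. In each case we first pass to an infinite residue field.
\begin{enumerate}
\item $F$ is Artinian and $\mu(\n_F^2)\leq2$. This includes the stretched and the almost stretched rings. The element $x$ is provided by Theorem~\ref{thm: Green}.
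\item $F$ is an Artinian quotient of a one-dimensional Cohen--Macaulay local ring of minimal multiplicity. Here $x$ generates a minimal reduction of the maximal ideal of that ring.
\item $F$ is an Artinian standard graded algebra, and multiplication by some linear form maps $F_1$ onto $F_2$. In characteristic zero, this includes the apolar algebra of every cubic form with nonzero Hessian.
\end{enumerate}
\end{example}

The next example shows that these classes are not covered by tangential flatness or by smoothness of the Hilbert scheme.

\begin{example}\label{ex: axes}
Let $K$ be a field, let $c\geq4$, and consider
\[
F=K[x_1,\dots,x_c]/I,\qquad I=(x_ix_j\mid i\neq j)+(x_1^3,\dots,x_c^3).
\]
Then $\n_F^2=(x_1+\dots+x_c)\n_F$. Hence \eqref{LH} holds for all flat local homomorphisms with this fiber.

Not all deformations of $F$ are tangentially flat. Over $R=K[[y_1,\dots,y_c]]$, the ring
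\[
S=R[x_1,\dots,x_c]/\big((x_ix_j\mid i\neq j)+(x_i^3-y_ix_i\mid1\leq i\leq c)\big)
\]
is free with basis $\{1\}\cup\{x_i,x_i^2\mid 1\leq i\leq c\}$. Since $y_1x_1\in\n^3$, the initial form of $y_1$ is a zerodivisor on $\gr_\n(S)$. So $\gr_\n(S)$ is not flat over the domain $\gr_\m(R)$.

Moreover, $F$ is a singular point of the Hilbert scheme of $2c+1$ points in $\mathbb A^c$. Being monomial, $I$ lies on the smoothable component \cite{Har66}, which has dimension $c(2c+1)$. The tangent space $\Hom(I,F)$ contains all maps sending the $\binom{c+1}2$ minimal generators of $I$ into the $c$-dimensional socle of $F$. Its dimension is therefore at least $c\binom{c+1}2>c(2c+1)$.
\end{example}

\subsection{Two elements}
The condition on embedding dimensions in Theorem~\ref{thm: Artinian}(2) is often forced by the fiber. This follows from a standard computation with the Koszul complex.

\begin{proposition}\label{prop: Koszul}
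Let $R\to S$ be a flat local homomorphism with Artinian closed fiber $F$ of embedding dimension $c\geq2$. Let $H_\bullet$ be the homology algebra of the Koszul complex on minimal generators of $\n_F$. If $H_c\neq H_1\cdot H_{c-1}$, then $\edim S=\edim R+\edim F$.
\end{proposition}
\begin{proof}
We may work in Setting~\ref{setting}. By \eqref{eqn: delta}, we must show that $g=0$. Suppose that $g\geq1$, and take $S'$ as in Lemma~\ref{lem: square zero} with $s=1$. Then $\fy=yS'$ for an element $y\in\n^2S'$ with $0:_{S'}y=yS'$. Let $(K_\bullet,\partial)$ be the Koszul complex over $S'$ on lifts of the minimal generators of $\n_F$. These lifts generate $\n S'$, so $y=\partial u$ for some $u\in K_1$.

Let $z\in K_c$ lift a cycle of $K_\bullet\otimes F$, and write $\partial z=yw$. We have $\partial u=y$ and $y\,\partial w=0$, so $u$ and $w$ become cycles in $K_\bullet\otimes F$. Since $uz\in K_{c+1}=0$,
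\[
0=\partial(uz)=y(z-uw).
\]
Hence $z=uw$ in $K_\bullet\otimes F$. This shows that $H_c=H_1\cdot H_{c-1}$, a contradiction.
\end{proof}

\begin{corollary}
The inequality \eqref{LH} holds whenever the closed fiber $F$ is an Artinian Golod ring with $\n_F^2=(x_1,x_2)\n_F$ for some $x_1,x_2\in\n_F$. In particular, it holds when $F$ is a Golod Artinian quotient of a rational surface singularity.
\end{corollary}
\begin{proof}
If $\edim F\leq1$, apply Theorem~\ref{thm: Artinian}(1). Otherwise $H_1\cdot H_{c-1}=0$, because products of Koszul homology classes of positive degree vanish for a Golod ring, while $H_c\neq0$. Now apply Proposition~\ref{prop: Koszul} and Theorem~\ref{thm: Artinian}(2). For the last assertion, pass to an infinite residue field. A rational surface singularity has minimal multiplicity, so a minimal reduction of its maximal ideal provides $x_1$ and $x_2$.
\end{proof}

\subsection{A more general question}
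The proof of Theorem~\ref{thm: two elements} stops at two elements. Step \eqref{eqn: first step} uses that the modules $\m^iS/\m^{i+1}S$ are free over $S/\m S$, and this freeness is generally lost once an element has been adjoined to $\m S$.

\begin{question}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism with Artinian closed fiber, and let $\q=\m S+(x_1,x_2,x_3)$ with $x_i\in\n$. Is it true that $\ell(R/\m^k)\leq\ell(S/\n\q^{k-1})$ for all $k\geq1$?
\end{question}

A positive answer would give \eqref{LH} for all fibers of embedding codimension three. The same statement for arbitrarily many elements is equivalent to \eqref{LH} in full generality.

\end{document}
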